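\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\tw}{\widetilde{\tau}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\conn}{\mathrm{conn}}

\title{Connectivity of random temporal graphs with bounded waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each pair of $n$ vertices receives an independent uniform time label in $[0,n]$, and a path is called restless if its labels increase in steps of at most $\Delta$. For $\Delta=\infty$ it is known that a given vertex reaches a second one at time $\log n$, that it reaches all vertices at time $2\log n$, and that all vertices reach each other at time $3\log n$. We find the order of these three times for every $\Delta=\Delta(n)$, and show that there is a phase transition at $\Delta=1$ with a window of width $n^{-1/2}$. Above the window the times are asymptotic to $\lambda^{-1}\log(n^j\lambda^2)$, $j=1,2,3$, where $\lambda>0$ solves $\lambda=1-e^{-\lambda\Delta}$. For $\Delta=1-\e$ with $n^{-1/2}\ll\e\ll1/\log n$, the first is asymptotically exponential with mean $n\e$, and the other two are asymptotic to $n\e\log n$ and $2n\e\log n$. Although finding a restless path is NP-hard in general, these thresholds are attained by a polynomial time algorithm.
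\end{abstract}

\section{Introduction}\label{introsec}

In networks of physical contacts, telephone calls or scheduled transport, a link is present only at certain times, and whatever travels through the network must use links in chronological order. Often it is also unable to wait for long at a vertex: an infection clears, or a packet is dropped. A chronological path that waits at most $\Delta$ at each intermediate vertex is called \emph{restless}. Restless walks, which may repeat vertices, can be found in polynomial time \cite{bhnn}, but Casteigts, Himmel, Molter and Zschoche \cite{chmz} showed that it is NP-hard to decide whether two vertices are joined by a restless path.

The standard random model of such a network is the \emph{random simple temporal graph}, which is $G_{n,p}$ with its edges in uniformly random order. Casteigts, Raskin, Renken and Zamaraev \cite{crrz} proved that, when waiting is unrestricted, increasingly strong forms of connectivity have sharp thresholds at $p=\log n/n$, $2\log n/n$ and $3\log n/n$. This is the pattern found by Janson \cite{janson} for shortest paths in a randomly weighted complete graph. Later work has treated giant components \cite{becker}, the lengths of increasing paths \cite{bkl}, motifs and doubling times \cite{ams}, and geometric and inhomogeneous versions of the model \cite{bdklm,bc,blp}. The paths in all of these papers may wait arbitrarily long.

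Bounded waiting in random networks has been studied in the physics literature. Kivel\"a, Cambe, Saram\"aki and Karsai \cite{kcsk} and Badie-Modiri, Rizi, Karsai and Kivel\"a \cite{brkk1,brkk2} consider graphs with repeated contacts. Using mean-field approximations and simulation, they find that reachability undergoes a phase transition, of directed percolation type, as the waiting bound varies. We know of no earlier rigorous threshold for restless reachability in the random simple temporal graph.

In this paper we solve the restless version of the threshold problem of \cite{crrz}. Give every pair of vertices in $[n]$ an independent uniform label in $[0,n]$, so that a vertex meets others at rate about $1$. The pairs with label at most $pn$ form the random simple temporal graph with parameter $p$. Let $\tau(u,v)$ be the earliest time at which a restless path from $u$ arrives at $v$; the path may leave $u$ at any time. The four properties considered in \cite{crrz} first hold at the times
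\[
\tau_\pair=\tau(1,2),\quad
\tau_\first=\min_u\max_{v\ne u}\tau(u,v),\quad
\tau_\src=\max_{v\neq1}\tau(1,v),\quad
\tau_\conn=\max_{u\ne v}\tau(u,v).
\]
Dividing by $n$ turns each statement below into one about thresholds for $p$. The result of \cite{crrz} is that for $\Delta=\infty$, with high probability,\footnote{An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$. ``Whp $Z_n\sim z_n$'' means that $Z_n/z_n\to1$ in probability, and $Z_n=\Theta_P(z_n)$ means that $Z_n/z_n$ and $z_n/Z_n$ are both tight. Logarithms are natural.}
\begin{equation}\label{crrzeq}
\tau_\pair\sim\log n,\qquad \tau_\first\sim\tau_\src\sim2\log n,\qquad\tau_\conn\sim3\log n.
\end{equation}

Our results are contained in three theorems, in all of which $\Delta$ may depend on $n$. The first concerns $\Delta>1$. Let $\lambda=\lambda(\Delta)$ be the positive solution of $\lambda=1-e^{-\lambda\Delta}$.

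\begin{theorem}\label{thm1}
Suppose $\sqrt n(\Delta-1)\to\infty$. Then whp
\[
\tau_\pair\sim\frac{\log(n\lambda^2)}{\lambda},\qquad
\tau_\first\sim\tau_\src\sim\frac{\log(n^2\lambda^2)}{\lambda},\qquad
\tau_\conn\sim\frac{\log(n^3\lambda^2)}{\lambda}.
\]
\end{theorem}

In particular, for fixed $\Delta>1$ the sharp threshold for restless connectivity is $p=3\log n/(\lambda n)$. As $\Delta$ approaches $1$ we have $\lambda\sim2(\Delta-1)$, and the ratios $1:2:3$ move towards $0:1:2$. The second theorem shows that the latter ratios persist below $\Delta=1$, where the threshold for a single pair is no longer sharp.

\begin{theorem}\label{thm2}
Suppose $\Delta=1-\e$, where $\e\to0$ and $\sqrt n\,\e\to\infty$. Then $\tau_\pair/(n\e)$ converges in distribution to an exponential random variable with mean $1$. If also $\e\log n\to0$, then whp
\[
\tau_\first\sim\tau_\src\sim n\e\log n,\qquad\tau_\conn\sim2n\e\log n.
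\]
\end{theorem}

The third theorem gives the order of magnitude for the remaining values of $\Delta$. Here we do not obtain the constants.

\begin{theorem}\label{thm3}
Let $c>0$ be a constant.
\begin{enumerate}[(i)]
\item If $\Delta=1+O(n^{-1/2})$, then $\tau_\pair=\Theta_P(\sqrt n)$, and $\tau_\first,\tau_\src,\tau_\conn$ are $\Theta_P(\sqrt n\log n)$.
\item If $\Delta\le1-c/\log n$, then $\tau_\first,\tau_\src,\tau_\conn$ are $\Theta_P(n)$. If $\Delta\le1-c$, then so is $\tau_\pair$.
\end{enumerate}
\end{theorem}

We prove the lower bounds for walks and the upper bounds for paths, so all three theorems hold for walks as well. The upper bounds in Theorems \ref{thm1} and \ref{thm2} come from a polynomial time procedure which remembers only one path per vertex. The window in Theorem \ref{thm3}(i) has the same scaling as that of the Markovian SIS epidemic on the complete graph \cite{dl}.

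\subsection{Proof outline}

Section \ref{modelsec} sets up the model, and Section \ref{explsec} describes two exploration processes and reduces the theorems to estimates on them. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{supersec}, \ref{subsec} and \ref{windowsec}.

Fix a source $u$, and call a vertex active if it has been reached from $u$ during the last $\Delta$ units of time. While few vertices are active, each of them activates others at rate $1$ for a period $\Delta$. This resembles a Crump--Mode--Jagers branching process \cite{cm} with a fixed lifetime. For $\Delta>1$ the growth rate and the survival probability of that process are both $\lambda$, and $\lambda$ is also the proportion of active vertices once growth has stopped. The time $\tau_\conn$ is then made up of three delays. The worst source needs time $\lambda^{-1}\log n$ to start a surviving line of descent, this line needs time $\lambda^{-1}\log(n\lambda^2)$ to reach its full size, and the worst target needs a further $\lambda^{-1}\log n$ to be met.

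A coupling with the branching process breaks down long before growth stops, so we use a weighted count instead. Give a vertex with remaining lifetime $\ell$ the weight $1-e^{-\lambda\ell}$, and let $Y$ be the total weight. In the branching process this is the weight behind Nerman's martingale \cite{nerman}. The point is that it also handles saturation. If $\rho$ is the proportion of active vertices, then up to small errors $Y$ has drift
\[
(\lambda-\rho)Y,
\]
whatever the ages of the active vertices are. Since $\rho$ is also the rate at which a new target is met, suitable functions of $Y$ control the probability of missing a target through all three stages at once. Perturbing $\lambda$ by a small factor absorbs the errors, including the cost of keeping paths self-avoiding, all the way down to the critical window. For $\Delta<1$ the weight $\ell$ plays the same role.

\section{The model}\label{modelsec}

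Let $V=[n]$, and let the labels $t_{xy}$ of the pairs of vertices be independent and uniform on $[0,n]$. A walk $x_0x_1\dots x_k$ with labels $s_i=t_{x_{i-1}x_i}$ is \emph{restless} if $0<s_{i+1}-s_i\le\Delta$ for $1\le i<k$. It arrives at $x_k$ at time $s_k$. Let $\tw(u,v)$ be the earliest arrival time of a restless walk from $u$ to $v$, and define $\tw_\pair,\dots,\tw_\conn$ accordingly. Then $\tw(u,v)\le\tau(u,v)\le n$, and both times are non-increasing in $\Delta$.

Write $\e=|\Delta-1|$. Until the end of Section \ref{subsec} we assume, unless we say otherwise, that $\Delta$ is at most a constant $\Delta_0$. We only consider times up to a deterministic horizon $T=T(n)$, and we assume that
\begin{equation}\label{standing}
\sqrt n\,\e\to\infty,\qquad T=o(n),\qquad T=O(n\e\log n).
\end{equation}
Inequalities are claimed for large $n$ only. Constants may depend on $\Delta_0$ and on the fixed parameters $\eta,\theta$ introduced later.

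Fix $W\subseteq V$ with $|W|\ge n-1$. We reveal the labels of the pairs within $W$ in increasing order, and let $\cF_t$ be the information available at time $t$. A pair is \emph{free} at time $t$ if its label exceeds $t$, and it \emph{rings} when time reaches its label. Given $\cF_t$, the free pairs ring independently at rate $1/(n-t)\le2/n$. For $A,B\subseteq W$ let
\[
r_t(A,B)=\frac{1}{n-t}\,\bigl|\{(x,y)\in A\times B: x\ne y,\ t_{xy}>t\}\bigr|.
\]

\begin{lemma}\label{reglemma}
There are a deterministic $\delta=o(\e)$ with $\delta\ge n^{-1/2}$, and a stopping time $\zeta$ with $\Pb(\zeta\le T)\le n^{-5}$, such that the following hold within $W$ at all times $t<\min\{\zeta,T\}$.
\begin{enumerate}[(i)]
\item $\bigl|r_t(A,B)-|A||B|/n\bigr|\le\delta|A|$ whenever $A\subseteq W$ and either $B\subseteq A$ or $B=W$.
\item A path whose labels increase, and lie in a subinterval of $[0,t]$ of length at most $\sqrt n$, has at most $10\sqrt n$ edges.
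\item A subinterval of $[0,t]$ of length at most $n^{-1/8}$ contains at most $n^{7/8}$ labels.
\end{enumerate}
\end{lemma}

This is a routine concentration estimate, and it is proved in Appendix \ref{app}.

\subsection{Drifts}

We will meet bounded adapted processes $Z$ that are Lipschitz between rings. The \emph{drift} $\cL Z$ is the right derivative of $Z$ plus the sum, over all free pairs, of $1/(n-t)$ times the jump of $Z$ that a ring of this pair would cause. Then $Z_t-\int^t\cL Z$ is a martingale. We use two standard consequences for $Z\ge0$. If $c$ is bounded and adapted, and $\cL Z\le cZ$ on $[t_0,t]$ before time $\zeta$, then
\begin{equation}\label{super1}
\E\Bigl[Z_t\exp\Bigl\{-\int_{t_0}^tc\Bigr\};\ \zeta>t\ \Big|\ \cF_{t_0}\Bigr]\le Z_{t_0}\mathbf 1_{\{\zeta>t_0\}}.
\end{equation}
If $\kappa,M>0$ are deterministic, $Z_0\le M$, and $\cL Z\le\kappa(M-Z)$ before time $\zeta$, then
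\begin{equation}\label{super2}
\E[Z_t;\ \zeta>t]\le M.
\end{equation}
These follow by stopping $Z_te^{-\int c}$ and $e^{\kappa t}Z_t$, respectively, at time $\zeta$.

\subsection{Constants and functions}

Let $f(x)=1-e^{-\Delta x}$. For $\Delta>1$ the concave function $f$ has exactly two fixed points, $0$ and $\lambda\in(0,1)$, and $\lambda\to1$ as $\Delta\to\infty$. The next lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{constlemma}
Suppose $1<\Delta\le\Delta_0$.
\begin{enumerate}[(i)]
\item For $x\in[0,2]$ we have $f(x)-x=c(x)\,x(\lambda-x)$, where $c(x)$ lies between two positive constants.
\item $\lambda=\Theta(\e)$, and $\lambda\sim2\e$ if $\e\to0$.
\end{enumerate}
\end{lemma}

\section{Two exploration processes}\label{explsec}

Fix a source $u\in W$. In both processes every $x\in W\setminus\{u\}$ has a \emph{remaining lifetime} $\ell_x\in[0,\Delta]$. It is initially $0$, and it decreases at unit speed while it is positive. Put
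\[
A=\{x:\ell_x>0\},\qquad a=|A|,\qquad\rho=a/n,\qquad I(t_0,t)=\int_{t_0}^t\rho .
\]
The vertices of $A$ are called \emph{active}. Certain ordered pairs $(x,y)$, with $x\in A\cup\{u\}$ and $y\in W\setminus\{u,x\}$, are \emph{permitted}. If $\{x,y\}$ rings while $(x,y)$ is permitted, then $x$ \emph{transmits} to $y$, which means that $\ell_y$ is set to $\Delta$. A ring causes at most two transmissions, and it causes two only if both vertices are active.

\medskip\noindent{\bf The walk process.} Here $W=V$, the process starts at time $0$, and all such pairs are permitted. Almost surely, $\tw(u,v)$ is the time of the first transmission to $v$. We write $I^u$ for $I$ when the source needs to be shown.

\medskip\noindent{\bf The path process.} This process starts at some time $t_0$ and runs for a time $d\le\sqrt n$. Each active vertex $x$ stores a path $P_x$ from $u$ to $x$, and $P_u$ is the trivial path. The pair $(x,y)$ is permitted only if $y\notin P_x$. When $x$ transmits to $y$, the path $P_y$ is replaced by $P_x$ followed by $y$. In a double transmission both updates use the old paths. Thus $P_x$ is always a restless path whose last label is $t-(\Delta-\ell_x)$.

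\medskip
Let $\psi$ be an increasing function on $[0,\Delta]$ with $\psi(0)=0$, and put
\[
g=\psi(\Delta),\qquad Y=\sum_x\psi(\ell_x).
\]
A transmission to $y$ increases $Y$ by $g-\psi(\ell_y)$. Let $\Gamma_A$ be the sum of $(g-\psi(\ell_y))/(n-t)$ over all free permitted pairs $(x,y)$ with $x\in A$, and let $\Gamma_u$ be the same sum with $x=u$. We write $J\in[0,2g]$ for the jump of $Y$ caused by the ring of a given pair.

\begin{lemma}\label{gainlemma}
In either process, before time $\zeta$,
\[
\Gamma_A=a\Bigl(g-\frac Yn+O(\delta g)\Bigr),\qquad
g-\frac{2Y}n-O(\delta g)\le\Gamma_u\le g+O(\delta g).
\]
The sum of $J^2/(n-t)$ is at most $3g^2a$ over the free pairs not containing $u$, and at most $3g^2(a+1)$ over all free pairs.
\end{lemma}

\begin{proof}
The sets $B_z=\{y:\psi(\ell_y)>z\}$, $0\le z<g$, are subsets of $A$, and $\int_0^g|B_z|\,dz=Y$. If every $y\in W$ were permitted, then by Lemma \ref{reglemma}(i) the sum $\Gamma_A$ would be
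\[
g\,r_t(A,W)-\int_0^gr_t(A,B_z)\,dz=ag-\frac{aY}n+O(\delta ga).
\]
By Lemma \ref{reglemma}(ii), at most $10\sqrt n+1$ vertices $y$ are forbidden for each $x$. Each would contribute at most $2g/n$, so removing them changes the sum by $O(\delta ga)$. For $\Gamma_u$, use $r_t(\{u\},W)=1+O(\delta)$ and $Y/(n-t)\le2Y/n$. The last assertion follows from $J^2\le2gJ$.
\end{proof}

Upper bounds on $\tau$ come from the path process, through the next lemma.

\begin{lemma}\label{upperlemma}
Let $u\ne v$ and $W=V\setminus\{v\}$. Divide $[0,T]$ into $k=\lceil T/\sqrt n\rceil$ intervals of equal length $d$. Suppose that for each of these intervals $[t_0,t_0+d]$, the path process started at $t_0$ satisfies
\[
\E\bigl[e^{-I(t_0,t_0+d)};\ \zeta>t_0+d\ \big|\ \cF_{t_0}\bigr]\le q,
\]
where $q$ is deterministic. Then $\Pb(\tau(u,v)>T)\le q^k+n^{-5}$.
\end{lemma}

\begin{proof}
Run a new path process in each interval, and let $m_x$ be the total time for which $x$ is active. If $x$ is active at time $t_{xv}$, then $P_x$ followed by $v$ is a restless path. The labels $t_{xv}$ are independent of each other and of $\cF_T$, so
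\[
\Pb(\tau(u,v)>T\mid\cF_T)\le\prod_x\Bigl(1-\frac{m_x}n\Bigr)\le e^{-I(0,T)}.
\]
Applying the hypothesis to one interval at a time gives $\E[e^{-I(0,T)};\zeta>T]\le q^k$.
\end{proof}

Lower bounds come from the walk process and a coupon collector estimate. We will need to follow different targets with different sources.

\begin{lemma}\label{couponlemma}
Let $t_0\le T$, $R>0$ and $S\subseteq V$. For $v\in S$, let $u(v)\ne v$ be an $\cF_{t_0}$-measurable vertex. On the event that $\tw(u(v),v)>t_0$ for all $v\in S$,
\[
\Pb\Bigl(\tw(u(v),v)\le T\ \text{ and }\ \frac{nI^{u(v)}(t_0,T)+T}{n-T}<R\ \text{ for all }v\in S\ \Big|\ \cF_{t_0}\Bigr)\le(1-e^{-R})^{|S|}+\frac{2T}n .
\]
The term $2T/n$ may be omitted if all the $u(v)$ are equal.
\end{lemma}

\begin{proof}
Say that $v$ dies at time $\tw(u(v),v)$, and let $h_v(t)$ be the total rate of the rings that would cause this. Then $h_v\le(a+1)/(n-t)$, where $a$ refers to the source $u(v)$. So on the event in question, $H_v(t)=\int_{t_0}^th_v$ stays below $R$ up to time $T$. Let
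\[
\xi_v(t)=e^{H_v(t)-R}\,\mathbf 1_{\{v\text{ is alive at time }t\}},\qquad M=\prod_{v\in S}(1-\xi_v),
\]
and stop these processes when some $H_v$ reaches $R$. Then $0\le\xi_v\le1$, we have $M_{t_0}=(1-e^{-R})^{|S|}$, and $M_T=1$ on the event in question.

Between rings, $M'=-\sum_vh_v\xi_v\prod_{w\ne v}(1-\xi_w)$. If $v$ dies alone, then $M$ jumps by $\xi_v\prod_{w\ne v}(1-\xi_w)$. The only way for several vertices to die together is that $v$ and $w$ both die at the ring of $\{v,w\}$. The jump of $M$ is then the sum of the two individual jumps plus $\xi_v\xi_w\prod_{x\ne v,w}(1-\xi_x)$. The individual jumps cancel $M'$ in the drift, so
\[
\cL M\le\frac1{n-t}\sum_{v<w}\xi_v\xi_w\prod_{x\ne v,w}(1-\xi_x)\le\frac2n .
\]
The last step holds because the sum is the probability of exactly two successes in independent trials with success probabilities $\xi_v$. Hence the conditional expectation of $M_T$ is at most $M_{t_0}+2T/n$, and Markov's inequality gives the bound. If the sources are equal, then $v$ and $w$ cannot die together, since one of them would already have to be active. In that case $\cL M=0$.
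\end{proof}

Part (ii) of the following lemma divides time at the moment when a first temporal sink is about to appear, as is done for $\Delta=\infty$ in \cite{crrz}.

\begin{lemma}\label{lowerlemma}
Let $x>0$ and $0<c<1$ be constants, and let $T_1\le T$.
\begin{enumerate}[(i)]
\item If $I^1(0,T)\le x$ whp, then $\limsup\Pb(\tw_\pair\le T)\le1-e^{-x}$.
\item If whp $I^u(0,T_1)$ and $I^u(T_1,T)$ are at most $(1-c)\log n$ for all $u$, then whp $\tw_\first>T_1$ and $\tw_\conn>T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T=o(n)$, we have $(nI+T)/(n-T)=(1+o(1))I+o(1)$. For (i), apply Lemma \ref{couponlemma} with $t_0=0$, $S=\{2\}$, $u(2)=1$ and any constant $R>x$.

For (ii), take $R=(1-c/2)\log n$. Apply Lemma \ref{couponlemma} on $[0,T_1]$, with a single source $u$ and $S=V\setminus\{u\}$. The bound is $\exp\{-(n-1)e^{-R}\}=o(1/n)$, and summing over $u$ shows that $\tw_\first>T_1$ whp.

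Replacing every label $t\le T_1$ by $T_1-t$ preserves the distribution of the labels, and reverses the restless walks that arrive by time $T_1$. So whp every vertex $v$ has a vertex $u(v)\ne v$ with $\tw(u(v),v)>T_1$. Take the smallest such $u(v)$, and apply Lemma \ref{couponlemma} with $t_0=T_1$ and $S=V$. The bound is $o(1)$, so whp $\tw(u(v),v)>T$ for some $v$.
\end{proof}

\section{The supercritical regime}\label{supersec}

In this section we prove Theorem \ref{thm1}. Let $1<\Delta\le\Delta_0$ and put $\omega=n\lambda^2$. By \eqref{standing} and Lemma \ref{constlemma}, $\omega\to\infty$ and $\delta=o(\lambda)$. Any $T=O(\lambda^{-1}\log n)$ satisfies \eqref{standing}. The theorem rests on two estimates, in which $\eta\in(0,1/10)$ is fixed.

\begin{lemma}\label{superupper}
There is a constant $C$ such that the path process satisfies
\[
\E\bigl[e^{-I(t_0,t_0+d)};\ \zeta>t_0+d\ \big|\ \cF_{t_0}\bigr]\le C\omega\,e^{-(1-2\eta)\lambda d}.
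\]
\end{lemma}

\begin{lemma}\label{superlower}
Let $\mu=(1+\eta)\lambda$ and fix an integer $\theta\ge1$. There is a constant $C$ such that for $0\le t_0\le t\le T$ the walk process satisfies
\[
\E\bigl[(e^{I(0,t)}-1)^\theta;\ \zeta>t\bigr]\le\Bigl(\frac{Ce^{\mu t}}\omega\Bigr)^\theta,\qquad
\E\bigl[(e^{I(t_0,t)}-1)^\theta;\ \zeta>t\bigr]\le\bigl(Ce^{\mu(t-t_0)}\bigr)^\theta .
\]
\end{lemma}

We first deduce the theorem from these lemmas.

\medskip\noindent{\bf Upper bounds.} In Lemma \ref{upperlemma} we have $k-1\le T/\sqrt n=\lambda T/\sqrt\omega$, so $(C\omega)^{k-1}=e^{o(\lambda T)}$. Lemmas \ref{upperlemma} and \ref{superupper} therefore give
\[
\Pb(\tau(u,v)>T)\le C\omega\,e^{-(1-3\eta)\lambda T}+n^{-5}.
\]
For $T=(1+5\eta)\lambda^{-1}\log(n^j\omega)$ with $j\in\{0,1,2\}$, the right-hand side is $o(n^{-j})$. A union bound gives the upper bounds on $\tau_\pair$, on $\tau_\first\le\tau_\src$, and on $\tau_\conn$.

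\medskip\noindent{\bf Lower bounds.} For $T=(1-\eta)\lambda^{-1}\log\omega$ we have $e^{\mu T}/\omega=\omega^{-\eta^2}\to0$. So $I^1(0,T)\to0$ in probability by Lemma \ref{superlower}, and $\tw_\pair>T$ whp by Lemma \ref{lowerlemma}(i). Next let
\[
T_1=(1-\eta)\lambda^{-1}\log(n\omega),\qquad T=T_1+(1-\eta)\lambda^{-1}\log n.
\]
Both $e^{\mu T_1}/\omega$ and $e^{\mu(T-T_1)}$ are at most $n^{1-\eta^2}$. Apply Lemma \ref{superlower} with $\theta\ge4/\eta^2$, and then Markov's inequality. For each $u$, the probability that $I^u(0,T_1)$ or $I^u(T_1,T)$ exceeds $(1-\eta^2/2)\log n$ is $O(n^{-2})$. Lemma \ref{lowerlemma}(ii) now shows that whp $\tw_\first>T_1$ and $\tw_\conn>T$.

\medskip
Since $\eta$ is arbitrary, this proves Theorem \ref{thm1} for bounded $\Delta$. By passing to subsequences, it remains to consider $\Delta\to\infty$, in which case $\lambda\to1$. The upper bounds follow by comparison with an arbitrarily large fixed $\Delta$. The lower bounds follow from \eqref{crrzeq}, because a restless walk contains an increasing path with the same ends that arrives no later. \qed

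\medskip
Both lemmas use the weight $\psi(\ell)=1-e^{-\mu\ell}$, for a suitable $\mu$ close to $\lambda$. Then $g=f(\mu)$, and between rings $Y'=-\mu(a-Y)$. By Lemma \ref{gainlemma},
\begin{equation}\label{key}
Y'+\Gamma_A=(\mu-\rho)Y+\bigl(g-\mu+o(\lambda^2)\bigr)a .
\end{equation}
All drift computations below refer to times before $\zeta$.

\subsection{Proof of Lemma \ref{superupper}}

Let $\mu=(1-\eta)\lambda$ and $\nu=(1-2\eta)\lambda$. Then $\mu<g<\lambda$, and $\sigma=g-\mu$ is $\Theta(\lambda^2)$ by Lemma \ref{constlemma}. Put $X=\mu\sum_x\ell_x$. Concavity of $\psi$ gives $\mu\ell/\Delta\le g\ell/\Delta\le\psi(\ell)\le\mu\ell$, so
\[
Y\le X\le\Delta_0Y,\qquad Y\le\lambda a .
\]
Choose a constant $b\ge1$ with $3\lambda^2/b\le\sigma/4$, and define
\[
F_1=e^{-X},\qquad F_2=\frac1{Y+b},\qquad F_3=\frac\eta{2(\omega+b)} .
\]
These correspond to the three delays described in the outline. We will find a constant $K$ such that $F=KF_1+F_2+F_3$ satisfies $(\cL-\rho+\nu)F\le0$. Since $F_3\le F\le K+2$ and $1/F_3=O(\omega)$, the lemma then follows from \eqref{super1}.

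\medskip\noindent{\bf The terms $F_2$ and $F_3$.} Rings of pairs containing $u$ can only decrease $F_2$, so we ignore them. For the other rings use $1/(z+J)-1/z\le-J/z^2+J^2/z^3$, with $z=Y+b\ge b$. By \eqref{key} and Lemma \ref{gainlemma},
\[
\cL F_2\le-\frac{(\mu-\rho)Y+(\sigma+o(\lambda^2))a-3\lambda^2a/b}{(Y+b)^2}\le-\frac{(\mu-\rho)Y+\sigma a/2}{(Y+b)^2}.
\]
When we subtract $\rho F_2$, the term $\rho Y$ cancels, and we obtain
\[
(\cL-\rho+\nu)F_2\le\frac{\nu b-\eta\lambda Y-\sigma a/2}{(Y+b)^2}\le\frac{2\lambda b-\eta\lambda(Y+b)-\sigma a/2}{(Y+b)^2}.
\]
Next, $(\cL-\rho+\nu)F_3=(\nu-\rho)F_3\le\eta\lambda/(2(Y+b))$. Indeed, the left-hand side is negative if $\rho\ge\lambda$, and otherwise $Y\le\lambda a\le\omega$. Adding the two bounds,
\begin{equation}\label{F23}
(\cL-\rho+\nu)(F_2+F_3)\le\frac{2\lambda}b\,\mathbf 1_{\{Y\le4b/\eta\}}-\frac{\sigma a}{2(Y+b)^2}.
\end{equation}

\medskip\noindent{\bf The term $F_1$.} Between rings, $F_1'=\mu aF_1$. A transmission to $y$ multiplies $F_1$ by $1-\alpha_y$, where $\alpha_y=1-e^{-\mu(\Delta-\ell_y)}\le\lambda$. We have
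\[
\alpha_y-\bigl(g-\psi(\ell_y)\bigr)=(1-e^{-\mu\ell_y})(1-e^{-\mu(\Delta-\ell_y)})\ge0 .
\]
A double transmission multiplies $F_1$ by $1-\alpha_x-\alpha_y+\alpha_x\alpha_y$, and such rings have total rate at most $\binom a2\frac2n\le a\rho$. Now use Lemma \ref{gainlemma}, together with $g-O(\delta g)\ge\mu$ and $Y\le aY$, to get
\[
\frac{\cL F_1}{F_1}\le\mu a-\Gamma_A-\Gamma_u+\lambda^2a\rho\le-\mu+\lambda^2a\Bigl(\frac{3Y}\omega+\rho\Bigr).
\]

We claim that $(3Y/\omega+\rho)(Y+b)^2e^{-X}=o(1)$, uniformly. Since $Y\le X$, the first term contributes $O(1/\omega)$, and the second contributes $O(\rho e^{-X/2})$. This is enough if $\rho\le4n^{-1/8}$. Otherwise $a>4n^{7/8}$. By Lemma \ref{reglemma}(iii), at most $2n^{7/8}$ active vertices have $\ell_x\le n^{-1/8}$, because each label resets at most two lifetimes. So $X\ge2\mu n^{3/4}\ge n^{1/4}$, and the claim follows. Hence
\begin{equation}\label{F1}
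(\cL-\rho+\nu)F_1\le-\eta\lambda e^{-X}+o(1)\,\frac{\lambda^2a}{(Y+b)^2}.
\end{equation}

Choose $K$ so that $K\eta e^{-4\Delta_0b/\eta}\ge2/b$. If $Y\le4b/\eta$ then $X\le4\Delta_0b/\eta$, so $K$ times the first term of \eqref{F1} outweighs the first term of \eqref{F23}. Since $\sigma=\Theta(\lambda^2)$, the second term of \eqref{F23} outweighs $K$ times the second term of \eqref{F1}. Thus $(\cL-\rho+\nu)F\le0$. \qed

\subsection{Proof of Lemma \ref{superlower}}

Now $\mu=(1+\eta)\lambda$, and $\sigma=\mu-g$ is positive and $\Theta(\lambda^2)$. By \eqref{key} and Lemma \ref{gainlemma},
\begin{equation}\label{LY}
\cL Y\le(\mu-\rho)Y-\tfrac34\sigma a+2\mu .
\end{equation}
Choose a constant $b_0\ge3$ with $3\cdot2^\theta\mu^2/b_0\le\sigma/4$. Let $b=\sigma n/2$, so that $b=\Theta(\omega)$ and $\rho b=\sigma a/2$. For $t\ge t_0$ define
\[
\Lambda_t=e^{I(t_0,t)},\qquad G_t=(Y_t+b)\Lambda_t-b+b_0 .
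\]
Since $b\ge b_0$, we have $G\ge(Y+b_0)\Lambda$. By \eqref{LY},
\[
\cL G=\Lambda\bigl(\cL Y+\rho(Y+b)\bigr)\le\Lambda\bigl(\mu Y-\tfrac14\sigma a+2\mu\bigr).
\]
The jumps of $G$ are $\Lambda J\le2\Lambda\le G$, and the binomial theorem gives
\[
(G+\Lambda J)^\theta-G^\theta\le\theta G^{\theta-1}\Lambda J+2^\theta G^{\theta-2}\Lambda^2J^2\le\theta G^{\theta-1}\Lambda\bigl(J+2^\theta J^2/b_0\bigr).
\]
By Lemma \ref{gainlemma}, the sum of $2^\theta J^2/(b_0(n-t))$ over all free pairs is at most $\sigma(a+1)/4$. As $\sigma\le\mu$, we obtain
\[
\cL G^\theta\le\theta G^{\theta-1}\Lambda\,\mu(Y+3)\le\theta\mu G^\theta .
\]
Since $G\ge b(\Lambda-1)$, it follows from \eqref{super1} that
\begin{equation}\label{Gbound}
b^\theta\,\E\bigl[(e^{I(t_0,t)}-1)^\theta;\ \zeta>t\bigr]\le e^{\theta\mu(t-t_0)}\,\E\bigl[(Y_{t_0}+b_0)^\theta;\ \zeta>t_0\bigr].
\end{equation}
Taking $t_0=0$, where $Y_0=0$, gives the first assertion.

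For the second, let $U=Y+b_0$. The same treatment of the jumps, together with \eqref{LY}, gives
\[
\cL U^\theta\le\theta U^{\theta-1}\bigl((\mu-\rho)Y+3\mu\bigr).
\]
We have $Y\le\mu a$. So if $Y\ge4n\mu^2$, then $\rho\ge4\mu$, and the bracket is at most $3\mu(1-Y)\le-\mu U$. If $Y<4n\mu^2$, then $U=O(\omega)$ and the bracket is at most $\mu U$. In both cases $\cL U^\theta\le\theta\mu((C\omega)^\theta-U^\theta)$ for a suitable constant $C$. By \eqref{super2}, the expectation on the right of \eqref{Gbound} is at most $(C\omega)^\theta$, and the second assertion follows. \qed

\section{The subcritical regime}\label{subsec}

We turn to Theorem \ref{thm2}, where $\Delta=1-\e$, $\e\to0$ and $n\e^2\to\infty$. We take $\psi(\ell)=\ell$, so that $g=1-\e$, $Y\le a$, and $Y'=-a$ between rings. Again $\eta\in(0,1/10)$ is fixed, and there are two estimates.

\begin{lemma}\label{subupper}
For $T\ge\sqrt n$ and $u\ne v$,
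\[
\Pb(\tau(u,v)>T)\le\exp\Bigl\{-\frac{(1-3\eta)T}{n\e}\Bigr\}+n^{-5}.
\]
\end{lemma}

\begin{lemma}\label{sublower}
For $0\le t_0\le t\le T$ and $z>0$, the walk process satisfies
\[
\Pb\Bigl((1-\eta)I(t_0,t)\ge(1+\eta)\frac{t-t_0}{n\e}+\eta z,\ \ \zeta>t\Bigr)\le6\exp\Bigl\{-\frac{\eta^2n\e^2z}4\Bigr\}.
\]
\end{lemma}

We first deduce the theorem. Let $T=xn\e$ with $x>0$ fixed. This satisfies \eqref{standing}, and $T\ge\sqrt n$. Lemma \ref{subupper} gives $\Pb(\tau_\pair>T)\le e^{-(1-3\eta)x}+o(1)$. Lemma \ref{sublower} with $z=1$ shows that whp $I^1(0,T)\le((1+\eta)x+\eta)/(1-\eta)$. Applying Lemma \ref{lowerlemma}(i) and letting $\eta\to0$, we find that $\Pb(\tau_\pair>xn\e)$ and $\Pb(\tw_\pair>xn\e)$ both tend to $e^{-x}$.

Now suppose $\e\log n\to0$, so that any $T=O(n\e\log n)$ satisfies \eqref{standing}. For $T=(1+5\eta)jn\e\log n$ with $j\in\{1,2\}$, the bound in Lemma \ref{subupper} is $o(n^{-j})$. This gives the upper bounds on $\tau_\src$ and $\tau_\conn$. For the lower bounds take $T_1=(1-4\eta)n\e\log n$ and $T=2T_1$, and apply Lemma \ref{sublower} with $z=\log n$. Since $(1+\eta)(1-4\eta)+\eta\le(1-\eta)^2$, for each $u$ both $I^u(0,T_1)$ and $I^u(T_1,T)$ are at most $(1-\eta)\log n$ with probability $1-O(n^{-2})$. By Lemma \ref{lowerlemma}(ii), whp $\tw_\first>T_1$ and $\tw_\conn>2T_1$. \qed

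\subsection{Proof of Lemma \ref{subupper}}

Consider the path process, and put
\[
\kappa=\frac{1-\eta}{n\e},\qquad\beta=\frac{\eta\e}2,\qquad F=1+\frac\kappa\beta e^{-\beta Y}.
\]
Note that $1\le F\le1+\kappa/\beta=1+o(1)$. Since $J\le2$, we have $(1-e^{-\beta J})/\beta\ge(1-\beta)J$. By Lemma \ref{gainlemma}, before time $\zeta$,
\begin{align*}
\cL F&\le\kappa e^{-\beta Y}\bigl(a-(1-\beta)(\Gamma_A+\Gamma_u)\bigr)\\
&\le\kappa e^{-\beta Y}\Bigl(a\Bigl(\e+\beta+o(\e)+\frac{3Y}n\Bigr)-1+o(1)\Bigr).
\end{align*}
Here $e^{-\beta Y}Y/n\le1/(\beta n)=o(\e)$. Also
\[
\kappa a(\e+\beta+o(\e))=(1-\eta)\bigl(1+\tfrac\eta2+o(1)\bigr)\rho\le\bigl(1-\tfrac\eta2\bigr)\rho .
\]
Since $F\ge1$, it follows that
\[
(\cL-\rho)F\le-(1-o(1))\Bigl(\frac\eta2\rho+\kappa e^{-\beta Y}\Bigr).
\]
We have $\eta\rho/2\ge\eta Y/(2n)\ge\kappa\beta Y$ and $e^{-\beta Y}\ge1-\beta Y$, so the last bracket is at least $\kappa$. Hence $(\cL-\rho)F\le-(1-\eta)\kappa F$.

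By \eqref{super1}, the hypothesis of Lemma \ref{upperlemma} holds with $q=(1+\kappa/\beta)e^{-(1-\eta)\kappa d}$. As $T\ge\sqrt n$, the number of intervals is $k\le2T/\sqrt n$, and so $k\kappa/\beta=O(\kappa T/(\e\sqrt n))=o(\kappa T)$. Thus $q^k\le e^{-(1-\eta-o(1))\kappa T}$, which proves the lemma. \qed

\subsection{Proof of Lemma \ref{sublower}}

Consider the walk process, and put $\kappa=\eta\e/4$. By Lemma \ref{gainlemma}, before time $\zeta$ we have $\cL Y\le-(1-o(1))\e a+1$. Using $e^{\kappa J}-1\le\kappa J+\kappa^2J^2$ and the bound on the squared jumps,
\begin{equation}\label{subdrift}
\cL e^{\kappa Y}\le\kappa e^{\kappa Y}\bigl(\cL Y+3\kappa(a+1)\bigr)\le\kappa e^{\kappa Y}\bigl(1+\eta-(1-\eta)\e a\bigr).
\end{equation}
If $Y\ge4/\e$, then the last bracket is at most $-1$, because $a\ge Y$. If $Y<4/\e$, then the bracket and $e^{\kappa Y}$ are both at most $2$. In either case $\cL e^{\kappa Y}\le\kappa(6-e^{\kappa Y})$, so $\E[e^{\kappa Y_{t_0}};\zeta>t_0]\le6$ by \eqref{super2}. Now \eqref{subdrift}, \eqref{super1} and $e^{\kappa Y_t}\ge1$ give
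\[
\E\Bigl[\exp\bigl\{\kappa(1-\eta)n\e\,I(t_0,t)-\kappa(1+\eta)(t-t_0)\bigr\};\ \zeta>t\Bigr]\le6 .
\]
On the event in the lemma the exponent is at least $\kappa n\e\,\eta z=\eta^2n\e^2z/4$, and Markov's inequality finishes the proof. \qed

\section{The critical window}\label{windowsec}

Theorem \ref{thm3} follows from the other two theorems and monotonicity in $\Delta$. Let $K=K(n)\le\log n$ be any sequence tending to infinity.

In case (i), $\Delta$ eventually lies between $1-K/\sqrt n$ and $1+K/\sqrt n$. At the upper value $\lambda\sim2K/\sqrt n$, by Lemma \ref{constlemma}. Theorem \ref{thm1} at the upper value and Theorem \ref{thm2} at the lower value show that whp
\[
\frac{\sqrt n}K\le\tw_\pair\le\tau_\pair\le K^2\sqrt n,\qquad
\frac{\sqrt n\log n}{3K}\le\tw_\first\le\tau_\conn\le3K\sqrt n\log n .
\]
Since $K$ may grow arbitrarily slowly, this proves (i).

In case (ii), all four times are at most $n$. Theorem \ref{thm2} with $\e=1/(K\log n)$ gives $\tw_\first\ge n/(2K)$ whp. If $\Delta\le1-c$, then Theorem \ref{thm2} with $\e=1/K$ gives $\tw_\pair\ge n/K^2$ whp. \qed

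\section{Concluding remarks}

The procedure in the proof of Lemma \ref{upperlemma} takes polynomial time for each pair $(u,v)$. So in the ranges of Theorems \ref{thm1} and \ref{thm2}, once $T$ exceeds the threshold for connectivity by a factor $1+\eta$, it whp finds a restless path between every ordered pair of vertices. Below the threshold by a factor $1-\eta$, the walk process whp certifies that some pair has no such path.

We have not found the constants in the two ranges of Theorem \ref{thm3}. Inside the window we expect $Y$ to converge to a logistic diffusion with immigration, and the constant in front of $\sqrt n\log n$ to be determined by a principal eigenvalue of this diffusion. When $\e\log n$ is bounded away from zero, a positive proportion of all pairs ring before the threshold, and the bound on $h_v$ in Lemma \ref{couponlemma} loses a constant factor.

\appendix

\section{Proof of Lemmas \ref{reglemma} and \ref{constlemma}}\label{app}

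\begin{proof}[Proof of Lemma \ref{reglemma}]
Let $\gamma=C_0(\sqrt{T\log n}+\log n)$ for a large constant $C_0$, and put $\delta=(2\gamma+3)/n+n^{-1/2}$. By \eqref{standing} we have $n\e\ge\sqrt n$ and $\gamma=O(\sqrt{n\e}\log n)=o(n\e)$, so $\delta=o(\e)$. Let $\zeta$ be the infimum of the times at which one of (i)--(iii) fails. It suffices to show that each of the three properties holds throughout $[0,\lfloor T\rfloor+1]$ with probability $1-O(n^{-6})$.

{\bf Proof of (i).} Fix admissible sets $A,B$ with $|A|=k\ge1$. Let $N=|A||B|-|A\cap B|\le kn$ be the number of pairs $(x,y)\in A\times B$ with $x\ne y$, and let $N_t$ be the number of these with $t_{xy}\le t$. Then $N_t$ is a sum of independent variables with values in $[0,2]$. For $t\le T+1$, its mean is $Nt/n\le k(T+1)$ and its variance is at most $2k(T+1)$. By Bernstein's inequality, if $C_0$ is large enough then
\[
\Pb\bigl(|N_t-Nt/n|>k\gamma\bigr)\le2\exp\Bigl\{-\frac{k\gamma^2}{4(T+1)+2\gamma}\Bigr\}\le n^{-10k}.
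\]
There are at most $n^{2k}$ choices of $(A,B)$ for each $k$, and at most $n$ integer times. So with probability $1-O(n^{-7})$ none of these deviations occurs at an integer time. Since $N_t$ is monotone in $t$, we then have $|N_t-Nt/n|\le k(\gamma+1)$ at all intermediate times. Now $r_t(A,B)=(N-N_t)/(n-t)$ differs from $N/n$ by at most $2k(\gamma+1)/n$, and $N/n$ differs from $|A||B|/n$ by at most $k/n$.

{\bf Proof of (ii).} Let $k=\lfloor10\sqrt n\rfloor$. There are at most $n^{k+2}$ paths with $k+1$ edges. Given the first label of such a path, the probability that the other $k$ labels follow it in increasing order within time $\sqrt n$ is at most $n^{-k}(\sqrt n)^k/k!$. So the expected number of offending paths with $k+1$ edges is at most $n^2(e\sqrt n/k)^k\le n^23^{-k}$. A longer offending path contains one of these.

{\bf Proof of (iii).} Cover $[0,n]$ by consecutive intervals of length $n^{-1/8}/10$. The number of labels in each is binomial with mean at most $n^{7/8}/20$. By Chernoff's bound, with probability $1-e^{-\Omega(n^{7/8})}$ each contains at most $n^{7/8}/12$ labels. An interval of length at most $n^{-1/8}$ meets at most $12$ of them.
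\end{proof}

\begin{proof}[Proof of Lemma \ref{constlemma}]
The function $f(x)-x$ vanishes at $0$ and at $\lambda$. By the error formula for linear interpolation,
\[
f(x)-x=\tfrac12f''(\xi)\,x(x-\lambda)=\tfrac12\Delta^2e^{-\Delta\xi}\,x(\lambda-x)
\]
for some $\xi\in[0,\max\{x,\lambda\}]\subseteq[0,2]$. This proves (i). Dividing by $x$ and letting $x\to0$ gives $\e=\frac12\Delta^2e^{-\Delta\xi}\lambda$ for some $\xi\in[0,\lambda]$, which proves (ii).
\end{proof}

\end{document}
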